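\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{cite}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}

\begin{document}

\begin{center}
{\Large\bf Optimal Bounds on Flavor Transition Probabilities for Passive Non-Hermitian Hamiltonians\\[1mm] in the PT-Broken Phase}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

\begin{abstract}
We determine how large the flavor transition probabilities can become in an $N$-level system with a PT-symmetric Hamiltonian and a global decay that leaves no net gain. In the PT-broken phase with degenerate masses, the optimal probability for the conversion of a flavor into its parity partner is $e^{-2}$ for two levels and $1-\pi^2/(2\ln N)+{\cal O}(1/\ln^2 N)$ for $N$ levels. The latter result is a special case of an asymptotically sharp relation among probability, time and mass splitting, which holds in both phases and at exceptional points of any order. For two arbitrary flavors of a symmetric Hamiltonian with degenerate masses, the optimum is instead $1-\pi^4/(4\lambda^2N^2)+{\cal O}(N^{-9/4})$, where $\lambda\approx0.6627$ is the Laplace limit constant. For symmetric Hamiltonians of the neutral-meson type without PT symmetry, the same formula holds with $\lambda$ replaced by one. Each upper bound is matched by explicit Hamiltonians.
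\end{abstract}

\section{Introduction}

A Hamiltonian with parity and time-reversal (PT) symmetry has eigenvalues that are real or come in complex-conjugate pairs~\cite{Bender}. Such Hamiltonians are often realized in a passive form, where balanced gain and loss are accompanied by a global decay~\cite{Ozdemir}. They are then of the same type as the effective Hamiltonians for the mixing of unstable particles, and one can ask how efficiently they convert one ``flavor'' into another.

For two levels, Ohlsson and Zhou calculated the flavor transition probabilities in the PT-symmetric phase~\cite{OZ1} and in the PT-broken phase~\cite{OZ2}. In the latter, they found that the probabilities diverge at late times, and that a sufficiently strong global decay turns the divergence into an exponential suppression. Other definitions of the two-level probabilities have since been studied, based on a different choice of states~\cite{Alexandre} or on a normalized density matrix~\cite{BrodyGraefe,Rushiya}. For an arbitrary number of levels, the smallest global decay that removes all gain is known (see Ref.~\cite{Mastiukova} and references therein). So are the sharp bound on the spectral response of passive exceptional points of full order~\cite{Wiersig} and several speed limits for normalized states~\cite{Uzdin,WangHaoYi}. To our knowledge, the largest possible transition probability has not been determined. In this work, we find it for $N$ levels, with the exact leading coefficient of its deviation from one. There are two reasons to do so.

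First, the suppression found in Ref.~\cite{OZ2} concerns the limit $t\to+\infty$, whereas flavor conversion takes place at finite times. In the two-level PT-broken phase, the masses are equal and there are no oscillations to drive it. One would like to know whether this is an obstacle to conversion for any number of levels.

Second, a Hermitian Hamiltonian with mass splitting $\Delta m$ needs a time of at least $\pi/\Delta m$ for a complete conversion. PT-symmetric and dissipative two-level Hamiltonians can be arbitrarily faster~\cite{BBJM,AssisFring}, but a realization inside a larger Hermitian system succeeds only with a reduced probability~\cite{GuntherSamsonov}. For the conversion of a flavor into its parity partner, we obtain the optimal probability at every time $t<\pi/\Delta m$. Additional levels do help, but the unavoidable loss decreases only as $1/\ln N$.

In Sec.~\ref{sec:general}, we define the passive $N$-level system, recall a bound on its mass matrix and construct a family of exceptional points. The main results are stated and derived in Sec.~\ref{sec:transitions}, where we also treat Hamiltonians of the neutral-meson type. Section~\ref{sec:summary} contains our conclusions.

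\section{General Formalism}\label{sec:general}

Let $N$ be even and let $\{|u_\alpha\rangle\}$ be an orthonormal basis of $N$ flavor eigenstates. The parity operator ${\cal P}$ exchanges each flavor $\alpha$ with a partner $\bar\alpha\neq\alpha$, and ${\cal T}$ is complex conjugation in this basis. We consider
\begin{equation}
{\sf H}={\cal H}-\ii\chi\;,\qquad {\cal P}{\cal H}^*{\cal P}={\cal H}\;,\qquad {\cal H}=R+\ii Y\;, \label{eq:H}
\end{equation}
where $R$ and $Y$ are Hermitian and $\chi$ is the global decay parameter. The Hamiltonian is time-independent, but it need not be diagonalizable. PT symmetry is equivalent to
\begin{equation}
{\cal P}R^{\rm T}{\cal P}=R\;,\qquad {\cal P}Y^{\rm T}{\cal P}=-Y\;. \label{eq:PT}
\end{equation}
The system is called \emph{passive} if no state can grow in norm, i.e., if the decay matrix ${\sf\Gamma}=2(\chi-Y)$ is positive semidefinite. By Eq.~(\ref{eq:PT}), the spectrum of $Y$ is symmetric about zero. Passivity therefore means
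\begin{equation}
\|Y\|\leq\chi\;, \label{eq:passive}
\end{equation}
where $\|\cdot\|$ is the operator norm.

As for the physical states in Ref.~\cite{OZ2}, the amplitudes and probabilities for $t\geq0$ are defined with the ordinary inner product,\footnote{The ${\cal PT}$-inner product only replaces the final flavor $\beta$ by $\bar\beta$.}
\begin{equation}
{\cal A}_{\alpha\beta}(t)=\langle u_\beta|e^{-\ii{\sf H}t}|u_\alpha\rangle\;,\qquad P_{\alpha\beta}(t)=|{\cal A}_{\alpha\beta}(t)|^2\;.
\end{equation}
Let $E_1,\dots,E_N$ be the eigenvalues of ${\sf H}$, counted with algebraic multiplicity. The masses are $m_j={\rm Re}\,E_j$, and $\Delta m=\max_jm_j-\min_jm_j$ is their spread. A real shift of ${\sf H}$ does not affect the probabilities, so we take $|m_j|\leq\Delta m/2$. For $N=2$, the PT-broken phase and the exceptional point both have $\Delta m=0$. For larger $N$, we say that the PT symmetry is \emph{fully broken} if $\Delta m=0$ and no eigenvalue of ${\cal H}$ is real.

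\subsection{Two-Level System}\label{sub:two}

For $N=2$, the matrix ${\cal H}$ has diagonal elements $\rho e^{\pm\ii\varphi}$ and off-diagonal elements of modulus $\sigma$. In the PT-broken phase, one has~\cite{OZ2}
\begin{equation}
P_{\alpha\bar\alpha}(t)=\frac{\sigma^2}{\gamma^2}\sinh^2(\gamma t)\,e^{-2\chi t}\;,\qquad \gamma=\sqrt{\rho^2\sin^2\varphi-\sigma^2}\;. \label{eq:two}
\end{equation}
At the exceptional point $\gamma=0$, this becomes $\sigma^2t^2e^{-2\chi t}$.\footnote{In Ref.~\cite{OZ2}, transitions are expected to be absent at this point. That is true for the single eigenvector, but the flavor eigenstates are not multiples of it.} The condition $\chi>\gamma$ of Ref.~\cite{OZ2} ensures decay at late times. It does not keep the probability below one, since $P_{\alpha\bar\alpha}(1/\chi)\geq\sigma^2/(e\chi)^2$ and $\sigma$ is unrestricted. For this reason we impose Eq.~(\ref{eq:passive}), which here reads $\sigma^2\leq\chi_+\chi_-$ with $\chi_\pm=\chi\pm\gamma$. For $\sigma>0$, it gives
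\begin{equation}
|{\cal A}_{\alpha\bar\alpha}|\leq\frac{\sqrt{\chi_+\chi_-}}{\chi_+-\chi_-}\int_{\chi_-}^{\chi_+}zt\,e^{-zt}\,\frac{\dd z}{z}\leq\frac{1}{e}\,\frac{\sqrt{\chi_+\chi_-}\,\ln(\chi_+/\chi_-)}{\chi_+-\chi_-}\leq\frac1e\;,
\end{equation}
where the last step is the inequality between the geometric and logarithmic means. Hence $P_{\alpha\bar\alpha}\leq e^{-2}$, with equality at the exceptional point for $\sigma=\chi=1/t$.

\subsection{Bound on the Mass Matrix}\label{sub:mass}

For $N$ levels, we need to know how large the mass matrix $R$ can be when the masses are close to each other. The required inequality goes back to Kahan~\cite{Kahan}, and its sharp constant can be found in Ref.~\cite{Mathias}. We include the short derivation.

In a Schur basis, ${\cal H}$ is upper triangular, and thus $R_{jk}=m_j\delta_{jk}+\ii\,{\rm sgn}(k-j)Y_{jk}$. With $\phi_l=(2l-1)\pi/N$, every integer $k$ with $|k|<N$ satisfies
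\begin{equation}
\ii\,{\rm sgn}(k)=\frac1N\sum_{l=1}^N\cot\frac{\phi_l}{2}\;e^{\ii k\phi_l}\;.
\end{equation}
Indeed, the real part cancels under $\phi_l\to2\pi-\phi_l$. The imaginary part follows by induction from $\cot(\phi/2)[\sin(k+1)\phi-\sin k\phi]=\cos(k+1)\phi+\cos k\phi$ and $\sum_l\cos k\phi_l=N\delta_{k0}$. Therefore,
\begin{equation}
R={\rm diag}(m_j)+\frac1N\sum_{l=1}^N\cot\frac{\phi_l}{2}\;W_l^\dagger YW_l\;,\qquad W_l={\rm diag}(e^{\ii k\phi_l})_{k=1}^N\;.
\end{equation}
The matrices $W_l$ are unitary, so a passive system obeys
\begin{equation}
\|R\|\leq\frac{\Delta m}{2}+s_N\chi\;,\qquad s_N\equiv\frac1N\sum_{l=1}^N\Big|\cot\frac{\phi_l}{2}\Big|\leq\frac4\pi\sum_{l=1}^{N/2}\frac{1}{2l-1}\leq\frac2\pi\ln N+1\;. \label{eq:R}
\end{equation}
We also use the Hermitian speed limit in the form
\begin{equation}
|\langle u_\beta|e^{-\ii Rt}|u_\alpha\rangle|\leq\sin\left(\min\{\pi/2,\|R\|t\}\right)\qquad(\alpha\neq\beta)\;. \label{eq:speed}
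\end{equation}
It holds because, for $r=\|R\|t\leq\pi/2$, all eigenvalues of the normal matrix $e^{-\ii Rt}-\cos r$ have modulus at most $\sin r$.

\subsection{Exceptional Points}\label{sub:EP}

The Hamiltonians that saturate our bounds are most easily written in an auxiliary orthonormal basis. Let $S$ be the shift matrix, $(Sv)_k=v_{k+1}$ with $v_{N+1}=0$, and let $F$ be the reflection $(Fv)_k=v_{N+1-k}$. For a unit vector $\psi$ and a power series $f$ with square-summable coefficients, comparison of Fourier coefficients gives
\begin{equation}
\langle\psi|f(S)|\psi\rangle=\int_{-\pi}^{\pi}f(e^{\ii\vartheta})\,\dd\nu_\psi(\vartheta)\;,\qquad \dd\nu_\psi=\Big|\sum_k\psi_ke^{-\ii k\vartheta}\Big|^2\frac{\dd\vartheta}{2\pi}\;, \label{eq:symbol}
\end{equation}
where $\nu_\psi$ is a probability measure. We choose
\begin{equation}
{\cal H}_0=\frac{4\chi}{\pi}\,{\rm artanh}\,S=\frac{4\chi}{\pi}\Big(S+\frac{S^3}{3}+\frac{S^5}{5}+\cdots\Big)\;. \label{eq:H0}
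\end{equation}
This matrix is nilpotent and describes an exceptional point of order $N$. Toeplitz matrices with such entries are the classical examples of the logarithmic growth in Eq.~(\ref{eq:R})~\cite{Kahan}. On the unit circle,
\begin{equation}
\frac{4\chi}{\pi}\,{\rm artanh}\,e^{\ii\vartheta}={\cal E}(\vartheta)+\ii\chi\,{\rm sgn}\,\vartheta\;,\qquad {\cal E}(\vartheta)=\frac{2\chi}{\pi}\ln\Big|\cot\frac\vartheta2\Big|\;. \label{eq:disp}
\end{equation}
By Eq.~(\ref{eq:symbol}), the passivity condition (\ref{eq:passive}) is thus satisfied.

Next, we construct the flavor basis, using the standard fact that Toeplitz matrices are complex symmetric in a suitable basis~\cite{GarciaPutinar}. The set ${\cal V}=\{v:Fv^*=v\}$ is a real vector space of dimension $N$, on which the inner product is real and $F$ is a traceless orthogonal involution. Any orthonormal family of pairs $\{v,Fv\}$ in ${\cal V}$ can be completed to an orthonormal basis of such pairs. The reason is that the two eigenspaces of $F$ in the orthogonal complement have equal dimensions. We take such a basis as the flavor basis, so that $u_{\bar\alpha}=Fu_\alpha=u_\alpha^*$.

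The flavor matrix elements of a matrix $X$ are $u_\alpha^\dagger Xu_\beta=u_\alpha^{\rm T}FXu_\beta$. Consequently, $X$ is PT-symmetric if it is real in the auxiliary basis, and it is symmetric in the flavor basis if $FX$ is symmetric. The matrix ${\cal H}_0$ has both properties. The same construction applies to direct sums of blocks of even sizes, with $F$ acting on each block.

Finally, ${\cal H}_0$ is a limit of Hamiltonians in the fully broken phase. Replacing $S$ by $S-\epsilon S^{\rm T}$ with a small $\epsilon>0$ preserves both properties. The eigenvalues of this matrix are $2\ii\sqrt\epsilon\cos[k\pi/(N+1)]$ for $k=1,\dots,N$, so those of the new Hamiltonian are imaginary and nonzero. Passivity is restored by an increase of the global decay that vanishes as $\epsilon\to0$. Every probability obtained from ${\cal H}_0$, or from direct sums of such blocks, is therefore approached inside the fully broken phase.

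\section{Transitions in the Passive $N$-Level System}\label{sec:transitions}

We now state the main results. Fix a number $0\leq\Delta<\pi$. The constants in all error terms depend only on $\Delta$, and not on the Hamiltonian, the flavors or the time.
\begin{itemize}
\item \emph{Parity partners.} For every passive Hamiltonian (\ref{eq:H}), every $t\geq0$ and every $s\geq s_N$,
\begin{equation}
P_{\alpha\bar\alpha}(t)\leq\frac14\left[1+\exp\left(-\frac{\max\{0,\,2\arctan s-\Delta m\,t\}}{s}\right)\right]^2\;. \label{eq:A1}
\end{equation}
The supremum over all such Hamiltonians and all times with $\Delta m\,t\leq\Delta$ is
\begin{equation}
\sup P_{\alpha\bar\alpha}=1-\frac{\pi(\pi-\Delta)}{2\ln N}+{\cal O}\Big(\frac{1}{\ln^2N}\Big)\;. \label{eq:A2}
\end{equation}

\item \emph{Arbitrary flavors.} For every passive Hamiltonian (\ref{eq:H}), $\alpha\neq\beta$ and $\Delta m\,t\leq\Delta$,
\begin{equation}
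\frac{\sqrt{P_{\alpha\beta}}+\sqrt{P_{\beta\alpha}}}{2}\leq1-\frac{\pi^2(\pi-\Delta)^2}{8\lambda^2N^2}+{\cal O}(N^{-9/4})\;,\qquad \lambda\equiv\max_{p>0}\frac{p}{\cosh p}\;. \label{eq:B1}
\end{equation}
Here $\lambda\approx0.6627$ is the Laplace limit constant. If ${\sf H}^{\rm T}={\sf H}$, as assumed for the transitions in Ref.~\cite{OZ2}, then $P_{\alpha\beta}=P_{\beta\alpha}$. The supremum over these Hamiltonians with $\Delta m=0$, over $\alpha\neq\beta$ and over all times is
\begin{equation}
\sup P_{\alpha\beta}=1-\frac{\pi^4}{4\lambda^2N^2}+{\cal O}(N^{-9/4})\;. \label{eq:B2}
\end{equation}

\item \emph{No PT symmetry.} For general passive Hamiltonians, Eqs.~(\ref{eq:B1}) and (\ref{eq:B2}) hold with $\lambda$ replaced by one.
\end{itemize}
Equation~(\ref{eq:A2}) with $\Delta=0$ and Eq.~(\ref{eq:B2}) remain valid if the suprema are restricted to the fully broken phase. This follows from the constructions below and the last paragraph of Subsec.~\ref{sub:EP}.

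\subsection{Transitions between Parity Partners}\label{sub:partner}

The starting point is a selection rule. For any matrix $X$ in the flavor basis, we have
\begin{equation}
\langle u_{\bar\alpha}|X|u_\alpha\rangle=({\cal P}X)_{\alpha\alpha}=(X^{\rm T}{\cal P})_{\alpha\alpha}=\langle u_{\bar\alpha}|{\cal P}X^{\rm T}{\cal P}|u_\alpha\rangle\;.
\end{equation}
For $X=e^{(-\ii R+Y)t}$, Eq.~(\ref{eq:PT}) gives ${\cal P}X^{\rm T}{\cal P}=e^{(-\ii R-Y)t}$. The amplitude is thus even in $Y$, which means that the gain cannot compensate the global decay at first order. In the Dyson series in $Y$, the term of order $k$ has norm at most $(\chi t)^k/k!$, and only even $k$ contribute. Hence,
\begin{equation}
\left|e^{\chi t}{\cal A}_{\alpha\bar\alpha}(t)-\langle u_{\bar\alpha}|e^{-\ii Rt}|u_\alpha\rangle\right|\leq\cosh(\chi t)-1\;. \label{eq:even}
\end{equation}
Let $x=\chi t$ and $\Phi(x)=\min\{\pi/2,\Delta m\,t/2+sx\}$. Equations~(\ref{eq:R}), (\ref{eq:speed}) and (\ref{eq:even}) lead to
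\begin{equation}
1-|{\cal A}_{\alpha\bar\alpha}|\geq g(x)\equiv e^{-x}\left[\sinh x+1-\sin\Phi(x)\right]\geq\frac{1-e^{-2x}}{2}\;. \label{eq:g}
\end{equation}
Define $x_*=\max\{0,\arctan s-\Delta m\,t/2\}/s$. For $0\leq x<x_*$, we have $\tan\Phi<s$, and therefore
\begin{equation}
g'(x)=e^{-x}\left(e^{-x}-1+\sin\Phi-s\cos\Phi\right)\leq0\;.
\end{equation}
Together with the last inequality in Eq.~(\ref{eq:g}), this shows that $g(x)\geq(1-e^{-2x_*})/2$ for all $x\geq0$, which is Eq.~(\ref{eq:A1}). Taking $s=(2/\pi)\ln N+1$ and expanding in $1/s$, we obtain the upper bound in Eq.~(\ref{eq:A2}).

For the lower bound, consider a block ${\cal H}_0^{(n)}$ of the form (\ref{eq:H0}) with even size $n$. Its Hermitian part $R_0$ has the entries $2\chi/(\pi|j-k|)$ for odd $j-k$, and zero otherwise. By the Perron--Frobenius theorem, the largest eigenvalue $r_n$ of $R_0$ is simple and has a positive unit eigenvector $v_n$. Since $F$ commutes with $R_0$, we have $Fv_n=v_n$. A constant trial vector gives
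\begin{equation}
r_n\geq\frac{4\chi}{\pi}\sum_{k<n,\ k\ {\rm odd}}\frac{n-k}{nk}\geq\frac{2\chi}{\pi}(\ln n-1)\;. \label{eq:rn}
\end{equation}
The matrix $Z={\rm diag}((-1)^k)$ anticommutes with both $R_0$ and $F$. Thus, $v_n'=\ii Zv_n$ satisfies $R_0v_n'=-r_nv_n'$ and $Fv_n'=-v_n'$. Both $v_n$ and $v'_n$ belong to ${\cal V}$.

For $N\geq4$, write $N=n_1+n_2$ with even $n_1,n_2\geq N/2-1$, and choose
\begin{equation}
{\cal H}=\Big({\cal H}_0^{(n_1)}+\frac{\Delta}{2t}\Big)\oplus\Big({\cal H}_0^{(n_2)}-\frac{\Delta}{2t}\Big)\;,\qquad u_\alpha=\frac{v_{n_1}\oplus v'_{n_2}}{\sqrt2}\;,\qquad u_{\bar\alpha}=Fu_\alpha\;.
\end{equation}
These two vectors are orthonormal and can be completed to a flavor basis. The system is then passive and PT-symmetric, with $\Delta m\,t=\Delta$ and
\begin{equation}
|\langle u_{\bar\alpha}|e^{-\ii Rt}|u_\alpha\rangle|=\Big|\sin\frac{(r_{n_1}+r_{n_2})t+\Delta}{2}\Big|\;.
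\end{equation}
As $r_n$ is proportional to $\chi$, we can fix $\chi$ by $(r_{n_1}+r_{n_2})t=\pi-\Delta$. Equation~(\ref{eq:rn}) then implies $\chi t\leq\pi(\pi-\Delta)/(4\ln N)+{\cal O}(1/\ln^2N)$. For large $N$, Eq.~(\ref{eq:even}) yields
\begin{equation}
P_{\alpha\bar\alpha}\geq e^{-2\chi t}\left[2-\cosh(\chi t)\right]^2\geq1-\frac{\pi(\pi-\Delta)}{2\ln N}-{\cal O}\Big(\frac{1}{\ln^2N}\Big)\;,
\end{equation}
which completes the proof of Eq.~(\ref{eq:A2}).

The approach to one is very slow. For $N\leq10^{18}$, one may insert $s=28$ into Eq.~(\ref{eq:A1}), with the result $P_{\alpha\bar\alpha}<0.9$ at all times if $\Delta m=0$. Note also that the restriction $\Delta<\pi$ is necessary, since a Hermitian two-level system converts completely at $\Delta m\,t=\pi$.

\subsection{Transitions between Arbitrary Flavors}\label{sub:arbitrary}

The selection rule does not apply if $\beta\neq\bar\alpha$, and a different argument is needed. Almost complete conversion in both directions requires states that oscillate with almost sharp frequencies. We will show that such a state has a limited lifetime when its frequency lies away from all the masses. This in turn limits how sharp the frequency can be.

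We rescale ${\sf H}$ so that $t=1$, write $V=e^{-\ii{\sf H}}$, and take $N$ to be large. If $\chi<N^{-1/2}$, then Eqs.~(\ref{eq:R}) and (\ref{eq:speed}) and the Dyson series give $|{\cal A}_{\alpha\beta}|\leq\sin(\Delta/2)+{\cal O}(N^{-1/2}\ln N)$, so Eq.~(\ref{eq:B1}) holds. Furthermore, increasing $\chi$ by $\delta\equiv N^{-3}$ changes the amplitudes only by the factor $e^{-\delta}$. We may therefore assume that
\begin{equation}
\chi\geq N^{-1/2}\;,\qquad \|Y\|\leq\chi-\delta\;. \label{eq:reg}
\end{equation}

For a unit vector $\psi$ and $\theta\in[-\pi,\pi]$, define $D(\psi,\theta)\geq0$ by
\begin{equation}
D(\psi,\theta)^2=2-2\,{\rm Re}\left[e^{\ii\theta}\langle\psi|V|\psi\rangle\right]\;.
\end{equation}
The states $\psi_\pm=(u_\alpha\pm e^{\ii\phi}u_\beta)/\sqrt2$ satisfy $\langle\psi_+|V|\psi_+\rangle-\langle\psi_-|V|\psi_-\rangle=e^{\ii\phi}{\cal A}_{\beta\alpha}+e^{-\ii\phi}{\cal A}_{\alpha\beta}$. Choose $\phi$ such that the two terms on the right have a common phase $e^{-\ii\theta_+}$ with $|\theta_+|\leq\pi$. Let $\theta_-=\theta_+\pm\pi$, with the sign for which $|\theta_+|+|\theta_-|=\pi$. Writing $D_\pm=D(\psi_\pm,\theta_\pm)$, we find
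\begin{equation}
1-\frac{|{\cal A}_{\alpha\beta}|+|{\cal A}_{\beta\alpha}|}{2}=\frac{D_+^2+D_-^2}{4}\geq\frac{(D_++D_-)^2}{8}\;.
\end{equation}
Thus, Eq.~(\ref{eq:B1}) will follow once we have shown that, for all $\psi$ and $\theta$,
\begin{equation}
D(\psi,\theta)\geq\frac{\pi d}{\lambda N}-{\cal O}(N^{-5/4})\;,\qquad d\equiv|\theta|-\frac\Delta2\;. \label{eq:D}
\end{equation}
Set $\eta=N^{-1/4}$ and $h=N^{3/4}$. We can assume $d>2\eta$ and $D\leq\pi^2/(\lambda N)$, since Eq.~(\ref{eq:D}) is trivial otherwise. The proof has four steps.

\emph{First}, we represent the state by its decay amplitude, as in the Lax--Phillips theory~\cite{LaxPhillips}. Let $\xi(\tau)={\sf\Gamma}^{1/2}e^{-\ii{\sf H}\tau}\psi$ for $\tau\geq0$ and $\xi(\tau)=0$ for $\tau<0$. Its Fourier transform is the rational function
\begin{equation}
\hat\xi(E)=\frac{1}{\sqrt{2\pi}}\int e^{\ii E\tau}\xi(\tau)\,\dd\tau=\frac{\ii}{\sqrt{2\pi}}\,{\sf\Gamma}^{1/2}(E-{\sf H})^{-1}\psi\;.
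\end{equation}
We denote the $L^2$ norm on the real line by $\|\cdot\|_2$. The derivative of $e^{\ii{\sf H}^\dagger\tau}e^{-\ii{\sf H}\tau}$ is $-e^{\ii{\sf H}^\dagger\tau}{\sf\Gamma}e^{-\ii{\sf H}\tau}$, and all states decay by Eq.~(\ref{eq:reg}). It follows that $\|\xi\|_2=1$ and $\int\xi(\tau)^\dagger\xi(\tau+1)\,\dd\tau=\langle\psi|V|\psi\rangle$. Therefore,
\begin{equation}
D^2=\|\xi-e^{\ii\theta}\xi(\cdot+1)\|_2^2=\int|1-e^{\ii(\theta-x)}|^2\,\|\hat\xi(x)\|^2\,\dd x\;. \label{eq:Dform}
\end{equation}

\emph{Second}, we bound $\hat\xi$ at $E=x-\ii y$ in the lower half-plane. For $y\geq2\chi$ and $\tau\leq0$, Eq.~(\ref{eq:reg}) implies $\|e^{\ii(E-{\sf H})\tau}\|\leq e^{-\delta|\tau|}$, so that $\ii(E-{\sf H})^{-1}=-\int_{-\infty}^0e^{\ii(E-{\sf H})\tau}\dd\tau$. Plancherel's theorem and $\|{\sf\Gamma}\|\leq4\chi$ give
\begin{equation}
\|\hat\xi(\cdot-\ii y)\|_2\leq\sqrt{\frac{2\chi}{\delta}}=e^{2\chi\ell}\quad(y\geq2\chi)\;,\qquad \ell\equiv\frac{\ln(2\chi/\delta)}{4\chi}={\cal O}(N^{1/2}\ln N)\;. \label{eq:bottom}
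\end{equation}
The estimate of $\ell$ is uniform, because $\ell$ is positive and decreasing for $\chi\geq N^{-1/2}$.

In the strip $0\leq y\leq2\chi$, we cancel the poles with a Blaschke product, which is a common device in resolvent estimates (see, e.g., Ref.~\cite{Szehr}). PT symmetry allows us to write it as
\begin{equation}
B(E)=\prod_{j=1}^N\tanh\frac{\pi(E-E_j)}{4\chi}\;,\qquad |B(E)|^2=\prod_{j=1}^N\frac{\cosh p_j-\cos w_j}{\cosh p_j+\cos w_j}\;, \label{eq:Bl}
\end{equation}
where $p_j+\ii w_j=\pi(E-E_j)/(2\chi)$. All $E_j$ lie inside the strip, so $|w_j|<\pi$ and $B$ is analytic and bounded in the closed strip. By PT symmetry, the spectrum is invariant under reflection in the line ${\rm Im}\,E=-\chi$. On either edge of the strip, two mirror eigenvalues have equal $p_j$ and opposite $\cos w_j$, while an eigenvalue on the mirror line has $\cos w_j=0$. Hence $|B|=1$ on both edges. The product $B\hat\xi$ is analytic in the closed strip and decays as $1/|E|$. The three-lines inequality for $L^2$ norms, with the edge values $\|\hat\xi\|_2=1$ and Eq.~(\ref{eq:bottom}), then gives
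\begin{equation}
\|(B\hat\xi)(\cdot-\ii y)\|_2\leq e^{\ell y}\qquad(0\leq y\leq2\chi)\;. \label{eq:three}
\end{equation}

To remove $B$ again, we use that, for $p\neq0$ and all real $w$,
\begin{equation}
\left|\frac{\partial}{\partial w}\,\frac12\ln\frac{\cosh p-\cos w}{\cosh p+\cos w}\right|=\frac{|\sin w|\cosh p}{\sinh^2p+\sin^2w}\leq\frac{\lambda}{|p|}\;. \label{eq:Laplace}
\end{equation}
To verify this, take $p>0$. If $\sinh p\geq1$, the fraction is largest at $|\sin w|=1$, where it equals $1/\cosh p\leq\lambda/p$. If $\sinh p\leq1$, it is at most $(\coth p)/2$. The function $(p/2)\coth p$ is increasing, and it equals $p/\cosh p$ at $\sinh p=1$, so it does not exceed $\lambda$ in this range.

Equation~(\ref{eq:Laplace}) shows that $|\partial_y\ln|B||\leq\sum_j\lambda/|x-m_j|$. Let $x_0=|\theta|-2\eta$. For $|x|\geq x_0$, we have $|x-m_j|\geq d-2\eta$, and thus $|B(x-\ii y)|\geq e^{-\lambda Ny/(d-2\eta)}$ in the strip. Combining this with Eq.~(\ref{eq:three}) inside the strip, and using Eq.~(\ref{eq:bottom}) below it, we arrive at
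\begin{equation}
\left(\int_{|x|\geq x_0}\|\hat\xi(x-\ii y)\|^2\,\dd x\right)^{1/2}\leq e^{Ly}\quad\mbox{for all }y\geq0\;,\qquad L\equiv\frac{\lambda N}{d-2\eta}+\ell\;. \label{eq:L}
\end{equation}

\emph{Third}, we show that the state has almost decayed at the time $T=L+h$. Let $\kappa(x)$ be zero for $|x|\leq x_0$, one for $|x|\geq x_0+\eta$, and linear in between. For $\tau>0$, define
\begin{equation}
\xi_y(\tau)=\frac{1}{\sqrt{2\pi}}\int\kappa(x)\,\hat\xi(x-\ii y)\,e^{-\ii(x-\ii y)\tau}\,\dd x\;.
\end{equation}
No poles occur for $|x|\geq x_0$, and the improper integral converges because $\hat\xi$ is rational and vanishes at infinity. On analytic functions of $x-\ii y$, one has $\partial_y=-\ii\partial_x$. An integration by parts therefore gives
\begin{equation}
\xi_0(\tau)=\xi_{y_1}(\tau)-\frac{\ii}{\sqrt{2\pi}}\int_0^{y_1}\dd y\,e^{-y\tau}\int\kappa'(x)\,\hat\xi(x-\ii y)\,e^{-\ii x\tau}\,\dd x\;.
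\end{equation}
By Plancherel's theorem and Eq.~(\ref{eq:L}), the $L^2$ norm of the right-hand side over $\tau>T$ is at most $e^{-hy_1}+\eta^{-1}\int_0^{y_1}e^{-hy}\dd y$. This tends to $1/(\eta h)$ as $y_1\to\infty$.

The remainder $\xi-\xi_0$ is the inverse Fourier transform of $(1-\kappa)\hat\xi$, which is supported in $|x|\leq|\theta|-\eta$. There we have $|1-e^{\ii(\theta-x)}|\geq2\sin(\eta/2)\geq\eta/2$, so its norm is at most $2D/\eta$ by Eq.~(\ref{eq:Dform}). Altogether,
\begin{equation}
\varepsilon\equiv\left(\int_T^\infty\|\xi(\tau)\|^2\,\dd\tau\right)^{1/2}\leq\frac{1}{\eta h}+\frac{2D}{\eta}={\cal O}(N^{-1/2})\;. \label{eq:tail}
\end{equation}

\emph{Fourth}, we convert the finite lifetime into a lower bound on $D$. A sequence of vectors $z_k$ supported on $n$ consecutive integers obeys
\begin{equation}
\sum_k\|z_k-e^{\ii\theta}z_{k+1}\|^2\geq4\sin^2\Big(\frac{\pi}{2n+2}\Big)\sum_k\|z_k\|^2\;. \label{eq:Wirtinger}
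\end{equation}
After the phase is absorbed into $z_k$, the constant is the lowest eigenvalue of the discrete Dirichlet Laplacian. The same fact underlies the bound of Haagerup and de la Harpe for nilpotent operators~\cite{HH}. Let $\zeta(\tau)$ be one for $\tau\leq T+1$, zero for $\tau\geq T+1+h$, and linear in between, and put $\tilde\xi=\zeta\xi$. Then $\|\tilde\xi\|_2\geq1-\varepsilon$ and
\begin{equation}
\tilde\xi(\tau)-e^{\ii\theta}\tilde\xi(\tau+1)=\zeta(\tau+1)\left[\xi(\tau)-e^{\ii\theta}\xi(\tau+1)\right]+\left[\zeta(\tau)-\zeta(\tau+1)\right]\xi(\tau)\;.
\end{equation}
The $L^2$ norm of this function is at most $D+\varepsilon/h$. For each $\tau_0\in[0,1)$, the sequence $z_k=\tilde\xi(\tau_0+k)$ is supported on at most $L+2h+2$ consecutive integers. Applying Eq.~(\ref{eq:Wirtinger}) and integrating over $\tau_0$, we obtain
\begin{equation}
D\geq2(1-\varepsilon)\sin\frac{\pi}{2(L+2h+3)}-\frac{\varepsilon}{h}\;.
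\end{equation}
Here $\varepsilon/h={\cal O}(N^{-5/4})$ by Eq.~(\ref{eq:tail}), while
\begin{equation}
\frac{\pi}{L+2h+3}=\frac{\pi(d-2\eta)}{\lambda N+{\cal O}(N^{3/4})}=\frac{\pi d}{\lambda N}+{\cal O}(N^{-5/4})\;.
\end{equation}
This proves Eq.~(\ref{eq:D}), and hence Eq.~(\ref{eq:B1}) and the upper bound in Eq.~(\ref{eq:B2}).

\subsection{Saturation at the Exceptional Point}\label{sub:saturation}

To prove the lower bound in Eq.~(\ref{eq:B2}), we take ${\cal H}={\cal H}_0$ and $t=1$, and introduce the normalized wave packets
\begin{equation}
\psi^{(\vartheta)}_k=c_k\,e^{\ii[k-(N+1)/2]\vartheta}\;,\qquad c_k=\sqrt{\frac2N}\,\sin\frac{\pi(k-1/2)}{N}\qquad(k=1,\dots,N)\;. \label{eq:packet}
\end{equation}
They belong to ${\cal V}$ and satisfy $F\psi^{(\vartheta)}=\psi^{(-\vartheta)}$. Since $Nc_k^2=1-\cos[2\pi(k-1/2)/N]$, two packets are orthogonal if their angles differ by $2\pi j/N$ with an integer $j\not\equiv0,\pm1$ modulo $N$.

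For the packet with angle $\vartheta_0$, let $q(\vartheta)=|e^{\ii\vartheta}-e^{\ii\vartheta_0}|$ and let $\nu$ be the measure in Eq.~(\ref{eq:symbol}). Extending $c_k$ by zero to all integers, we have
\begin{align}
\int q^2\,\dd\nu&=\sum_k(c_{k+1}-c_k)^2=4\sin^2\frac{\pi}{2N}-2c_1^2=\frac{\pi^2}{N^2}+{\cal O}(N^{-3})\;,\label{eq:q2}\\
\int q^4\,\dd\nu&=\sum_k(c_{k+1}-2c_k+c_{k-1})^2={\cal O}(N^{-3})\;.
\end{align}
In the second sum, the four terms at the ends are ${\cal O}(N^{-3})$ and the others are ${\cal O}(N^{-5})$. The Cauchy--Schwarz inequality then gives $\int q^3\,\dd\nu={\cal O}(N^{-5/2})$.

Let $p_*$ be the point where $p/\cosh p=\lambda$. Choose $\vartheta_0\in(0,\pi/2)$ as a multiple of $\pi/N$ with $p_0\equiv\ln\cot(\vartheta_0/2)=p_*+{\cal O}(1/N)$, and set $\chi=\pi^2/(4p_0)$. From Eq.~(\ref{eq:disp}), we get
\begin{equation}
{\cal E}(\vartheta_0)=-{\cal E}(\pi-\vartheta_0)=\frac\pi2\;,\qquad |{\cal E}'(\vartheta_0)|=|{\cal E}'(\pi-\vartheta_0)|=\frac{\pi\cosh p_0}{2p_0}=\frac{\pi}{2\lambda}+{\cal O}\Big(\frac1N\Big)\;.
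\end{equation}
Now $V=f(S)$, where $f$ is analytic and bounded by one in the unit disk, and $f(e^{\ii\vartheta})=e^{-\ii{\cal E}(\vartheta)}$ for $0<\vartheta<\pi$. A Taylor expansion about $\vartheta_0$ gives $1-{\rm Re}(\ii f)={\cal E}'(\vartheta_0)^2q^2/2+{\cal O}(q^3)$. As $f$ is bounded, this holds on the whole circle. The same is true for $1-{\rm Re}(-\ii f)$ about $\pi-\vartheta_0$. For $\psi_+=\psi^{(\vartheta_0)}$ and $\psi_-=\psi^{(\pi-\vartheta_0)}$, Eqs.~(\ref{eq:symbol}) and (\ref{eq:q2}) thus yield
\begin{equation}
{\rm Re}\left[\pm\ii\langle\psi_\pm|V|\psi_\pm\rangle\right]=1-\frac{\pi^4}{8\lambda^2N^2}+{\cal O}(N^{-5/2})\;. \label{eq:Vpm}
\end{equation}

For large $N$, the four vectors $\psi_\pm$ and $F\psi_\pm$ are orthonormal, because the differences of their angles are multiples of $2\pi/N$ that stay away from zero modulo $2\pi$. Hence, there is a flavor basis that contains $u_\alpha=(\psi_++\psi_-)/\sqrt2$ and $u_\beta=(\psi_+-\psi_-)/\sqrt2$. The cross terms in ${\cal A}_{\alpha\beta}$ cancel since $FV$ is symmetric, and we are left with
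\begin{equation}
|{\cal A}_{\alpha\beta}|=\frac12\left|\langle\psi_+|V|\psi_+\rangle-\langle\psi_-|V|\psi_-\rangle\right|\geq1-\frac{\pi^4}{8\lambda^2N^2}-{\cal O}(N^{-5/2})\;. \label{eq:lower}
\end{equation}
Squaring this inequality completes the proof of Eq.~(\ref{eq:B2}).

\subsection{Connection with the Neutral-Meson System}\label{sub:meson}

In Ref.~\cite{OZ2}, the passive PT-symmetric Hamiltonian is compared with that of neutral mesons. The $N$-level version of the latter is ${\sf H}={\sf M}-\ii{\sf\Gamma}/2$, where ${\sf M}$ is Hermitian, ${\sf\Gamma}$ is positive semidefinite, and PT symmetry is not required. We now derive the optimal bound for this larger class.

Set $t=1$ and replace ${\sf H}$ by ${\sf H}-\ii\delta$, so that all states decay. Only the second step in Subsec.~\ref{sub:arbitrary} has to be changed. Instead of Eq.~(\ref{eq:Bl}), we use
\begin{equation}
B(E)=\prod_{j=1}^N\frac{E-E_j}{E-E_j^*}\;,
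\end{equation}
which has modulus one on the real axis. The rational function $B\hat\xi$ vanishes at infinity and has no poles in the closed lower half-plane. Therefore, $\|(B\hat\xi)(\cdot-\ii y)\|_2\leq1$ for all $y\geq0$. The $y$-derivatives of $\ln|E-E_j|$ and $\ln|E-E_j^*|$ are each bounded in modulus by $1/(2|x-m_j|)$. Thus, Eq.~(\ref{eq:L}) holds with $L=N/(d-2\eta)$, and Eq.~(\ref{eq:B1}) follows with $\lambda$ replaced by one.

For the converse, we take
\begin{equation}
{\sf H}=-\frac{\ii\pi}{2}(1+S)(1-S)^{-1}\;,
\end{equation}
which has $\Delta m=0$. All entries of its decay matrix equal $\pi$, so it is passive. It is the exceptional point with rank-one loss that also appears in Ref.~\cite{Wiersig}. We have $V=f(S)$ with a bounded analytic function whose boundary values are $e^{-\ii{\cal E}(\vartheta)}$, where now ${\cal E}(\vartheta)=(\pi/2)\cot(\vartheta/2)$. At $\vartheta=\pm\pi/2$, one finds ${\cal E}=\pm\pi/2$ and $|{\cal E}'|=\pi/2$. The packets $\psi_\pm=\psi^{(\pm\pi/2)}$ are orthogonal for $N\geq4$, and ${\sf H}$ is symmetric in every orthonormal basis of ${\cal V}$. Equations~(\ref{eq:Vpm}) and (\ref{eq:lower}) therefore hold with $\lambda$ replaced by one. For symmetric passive Hamiltonians with equal masses, we conclude that
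\begin{equation}
\sup P_{\alpha\beta}=1-\frac{\pi^4}{4N^2}+{\cal O}(N^{-9/4})\;.
\end{equation}
A comparison with Eq.~(\ref{eq:B2}) shows that, for large $N$, PT symmetry increases the smallest possible value of $1-P_{\alpha\beta}$ by the factor $1/\lambda^2\approx2.28$.

\section{Summary and Conclusions}\label{sec:summary}

We have extended the late-time suppression of the two-level transition probabilities~\cite{OZ2} to bounds for passive systems with any even number of levels. For degenerate masses, the bounds hold at all times and are asymptotically optimal.

First, the amplitude for the conversion of a flavor into its parity partner is even in the gain and loss. As a result, the optimal probability for $\Delta m\,t\leq\Delta<\pi$ falls short of one by $\pi(\pi-\Delta)/(2\ln N)$ to leading order. Second, for arbitrary flavors of a symmetric Hamiltonian in the fully broken phase, the optimal deficit is $\pi^4/(4\lambda^2N^2)$. The constant $\lambda$ originates from the pairing of the eigenvalues by PT symmetry. Third, without this symmetry, the optimal deficit is $\pi^4/(4N^2)$. In each case, the leading coefficient is attained by explicit Hamiltonians with exceptional points of high order.

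Some questions remain open. We have not determined the exact optimum at fixed $N>2$, and Eq.~(\ref{eq:A1}) is not tight for $N=2$, where it gives about $0.36$ instead of $e^{-2}$. For $\Delta>0$, our examples show that the order $N^{-2}$ in Eq.~(\ref{eq:B1}) is optimal, but not that its coefficient is. Finally, if ${\sf H}$ is not symmetric and $\beta\neq\bar\alpha$, our bound constrains the mean of the forward and backward amplitudes, and not each of them separately.

\end{document}
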